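\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\title{\bf A K\H{o}v\'ari--S\'os--Tur\'an theorem for rational exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jiang, Ma and Yepremyan realised the Tur\'an exponents $2-2/(2s+1)$ by powers of double stars, and every rational in $(1,2)$ is now known to be a Tur\'an exponent. We go beyond the order of magnitude in $n$. For every reduced fraction $r=2-a/b$ in $[5/3,2)\cup\{8/5\}$, a set that contains all the exponents $2-2/(2s+1)$ with $s\ge2$, we give a rooted tree $T$ whose $t$th power satisfies
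\[\ex(n,T^t)\le\big(\tfrac12+o(1)\big)(t-1)^{1/b}n^r\qquad(2\le t\le n^{1/(2b)}).\]
For all $t\ge t_0(r)$ in this range the bound is sharp up to a factor independent of $t$, and it is an asymptotic equality when $t/\log n\to\infty$.

We also realise exponents in unbalanced hosts. For all rationals $\gamma\ge1$ and $r\in[\gamma+2/3,\gamma+1)$, a single connected bipartite graph $H$ has $z(n,n^\gamma,H)=\Theta(n^r)$.
\end{abstract}

\section{Introduction}

For a graph $H$, let $\ex(n,H)$ be the largest number of edges in an $n$-vertex graph with no copy of $H$. Call $r$ a \emph{Tur\'an exponent} if $\ex(n,H)=\Theta(n^r)$ for some single graph $H$. The model result for bipartite $H$ is the bound of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST},
\begin{equation}\label{eq:KST}
\ex(n,K_{s,t})\le \tfrac12(t-1)^{1/s}n^{2-1/s}+\tfrac12(s-1)n.
\end{equation}
When $t$ is large in terms of $s$, it has the right order in both $n$ and $t$ \cite{ARS}. For $s=2$ it also has the right constant \cite{Fur}. Erd\H{o}s and Simonovits asked about the other rationals.

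\begin{question}[\cite{Erd}]\label{q:ES}
Is every rational in $(1,2)$ a Tur\'an exponent?
\end{question}

Bukh and Conlon \cite{BC} settled the version for finite families. For single graphs, Jiang, Ma and Yepremyan \cite{JMY} obtained $7/5$ and $2-2/(2s+1)$ for $s\ge2$, and many more exponents followed \cite{KKL,CJL,JQ,CJ}. In 2026 Question \ref{q:ES} was answered in the affirmative by a proof found with GPT-6 Astra \cite{AB}; see the account of Conlon et al.\ \cite{eight}. These theorems give the order of magnitude in $n$. Leading constants are more delicate, and for a fixed graph they need not exist \cite{KWZ}.

In this paper a \emph{rooted tree} $T$ is a tree whose set $R$ of roots is its set of leaves, and $I=V(T)\setminus R$. The \emph{power} $T^t$ consists of $t$ copies of $T$ that share their roots and are otherwise disjoint. Thus $K_{s,t}$ is a power of a star. Our main theorem extends \eqref{eq:KST}, with its leading constant, to all rationals in an interval.

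\begin{theorem}\label{thm:main}
Let $r=2-a/b$ with $a,b$ coprime positive integers, and suppose that $5/3\le r<2$ or $r=8/5$. There is a rooted tree $T$ with $a$ non-root vertices and $b$ edges such that the following hold as $n\to\infty$, for any $t=t(n)$ with $2\le t\le n^{1/(2b)}$.
\begin{enumerate}
\item[(i)] $\ex(n,T^t)\le(\frac12+o(1))(t-1)^{1/b}n^r$.
\item[(ii)] $\ex(n,T^t)\ge c\,t^{1/b}n^r$ if $t\ge t_0$, where $c>0$ and $t_0$ depend only on $r$.
\item[(iii)] $\ex(n,T^t)=(\frac12+o(1))\,t^{1/b}n^r$ if $t/\log n\to\infty$.
\end{enumerate}
\end{theorem}

For $r=2-2/(2s+1)$ the tree is the double star used in \cite{JMY}. Tracking the constants in the proof given there yields a factor of order $t^{2/(2s+1)}$. Theorem \ref{thm:main} shows that the true order is $t^{1/(2s+1)}$. Apart from $8/5$, the theorem does not reach the exponents below $5/3$; in particular it says nothing about $7/5$.

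\subsection{Exponents of unbalanced hosts}

Let $z(m,n,H)$ be the largest number of edges in an $H$-free bipartite graph with parts of sizes $m$ and $n$. This function was studied for theta graphs in \cite{JMY}, and for subdivisions by Jiang and Longbrake \cite{JL}. If the parts have sizes $n$ and $n^\gamma$ with $\gamma\ge1$, the nontrivial exponents lie in $(\gamma,\gamma+1)$. We realise every rational in the top third of this range.

\begin{theorem}\label{thm:unbal}
Let $\gamma\ge1$ and $r\in[\gamma+\frac23,\gamma+1)$ be rational. There is a connected bipartite graph $H$ with $z(n,\lfloor n^\gamma\rfloor,H)=\Theta(n^r)$.
\end{theorem}

\subsection{Powers of rooted trees}

Both theorems rest on one embedding result. For $v\in I$, let $c(v)$ and $k(v)$ be the numbers of neighbours of $v$ in $R$ and in $I$. For $S\subseteq I$, let $e[S]$ be the number of edges of $T[S\cup R]$. We call $S$ \emph{connected} if it is nonempty and $T[S]$ is connected.

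Let $G$ be a bipartite graph with parts $A,B$ of sizes $m,n$ and with $pmn$ edges. Assign one colour class of $T$ to $A$ and the other to $B$. A copy of $T^t$ is \emph{sided} if it respects this assignment. Let $n_v$ be the size of the part assigned to $v$, and put
\[\Lambda_S=p^{e[S]}\prod_{v\in S}n_v .\]
In a random host, this is roughly the expected number of ways to embed $S$ once the roots are placed.

\begin{theorem}\label{thm:embed}
Let $T$ be a rooted tree with $|I|\ge2$ and $c(v)\ge\max\{2,k(v)\}$ for all $v\in I$. There is $C=C(T)$ with the following property, for all $m,n,t$. If $\Lambda_S\ge Ct$ for every connected $S\subseteq I$, and $p\Lambda_{\{v\}}\ge Ct$ whenever $c(v)=k(v)$, then $G$ contains a sided copy of $T^t$.
\end{theorem}

Write $z^*$ for the analogue of $z$ in which only sided copies are forbidden. Logarithms are natural.

\begin{corollary}\label{cor:formula}
Suppose that $|I|\ge2$ and $c(v)>k(v)$ for all $v\in I$. For all $m,n$ and all $t\ge\log(m+n)$,
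\[z^*(m,n,T^t)=\Theta_T\Big(mn\cdot\min\Big\{1,\ \max_{S\ \mathrm{connected}}\Big(t\Big/\prod_{v\in S}n_v\Big)^{1/e[S]}\Big\}\Big).\]
The upper bound holds for every $t\ge1$.
\end{corollary}

The closest earlier work is that of Liu and Dai \cite{LD}. They prove $\ex(n,T^t)=O_{T,t}(n^{2-|I|/e(T)})$ for fixed $t$ and every balanced rooted tree with all $c(v)\ge2$. This already gives the order in $n$ for the trees of Theorem \ref{thm:main}. Their condition on root neighbours is weaker than ours. What is new here is the optimal dependence on $t$, the leading constant, and the treatment of hosts with arbitrary part sizes.

We take from \cite{LD} the idea of resampling root neighbours to cancel the information that a branch carries about a vertex. There it drives a double induction. Here the roots are chosen once, so as to reveal as little as possible about their neighbour. This choice is at least as good as every resampled one, up to a constant factor, so a single pass through the tree suffices.

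Section 2 collects preliminaries. Section 3 proves Theorem \ref{thm:embed}. Section 4 gives the constructions and proves Corollary \ref{cor:formula} and Theorem \ref{thm:unbal}. Section 5 proves Theorem \ref{thm:main}.

\section{Preliminaries}

We use two known results. The second is a consequence of the Lang--Weil bound.

\begin{lemma}[see \cite{Sid}]\label{lem:sid}
A tree with $b$ edges has at least $nd^b$ homomorphisms into any $n$-vertex graph of average degree $d$.
\end{lemma}

\begin{lemma}[\cite{BC}]\label{lem:LW}
For every $M$ there is $C$ such that the following holds for all large primes $q$. Let $V,V'\subseteq\F_q^N$, where $N\le M$, each be the zero set of at most $M$ polynomials of degree at most $M$. Then $|V\setminus V'|\le C$ or $|V\setminus V'|\ge q/2$.
\end{lemma}

Our trees are caterpillars with evenly distributed leaves, as in \cite{BC}. Let $\rho_1,\dots,\rho_a\ge2$ have an integer sum, and put $\sigma_i=\sum_{l\le i}(\rho_l-1)$. Let $T(\rho_1,\dots,\rho_a)$ be the rooted tree whose non-roots form a path $v_1\dots v_a$, with
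\[c(v_1)+\dots+c(v_i)=\lfloor\sigma_i\rfloor+1\qquad(1\le i\le a).\]
If all $\rho_i\ge3$, then all $c(v_i)\ge2$. Writing $\{x\}$ for the fractional part, we have for $S=\{v_{i+1},\dots,v_j\}$ that
\begin{equation}\label{eq:cat}
\sum_{l=i+1}^j\rho_l-e[S]=
\begin{cases}\{\sigma_j\}&\text{if }i=0,\\ 1+\{\sigma_j\}-\{\sigma_i\}&\text{if }i\ge1.\end{cases}
\end{equation}
This is always nonnegative, and it vanishes for $S=I$. In particular the tree has $\sum\rho_l$ edges.

Next we set up notation for a sequence of finite probability spaces, whose index we suppress. For positive random variables, write $\xi\lesssim\zeta$ \emph{on an event} $\cE$ if
\[\lim_{K\to\infty}\limsup\,\Pr(\cE\text{ and }\xi>K\zeta)=0,\]
where the $\limsup$ is along the sequence. If no event is named, $\cE$ is the whole space. Boundedly many such inequalities can be chained and multiplied. An inequality that holds on each of boundedly many events holds on their union.

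For random variables $Z,W$, let $\pi(Z)$ be the probability of the value that $Z$ actually takes, and let $\pi(Z\mid W)=\pi(Z,W)/\pi(W)$. Put
\[\lambda(X;Z)=\frac{\pi(X\mid Z)}{\pi(X)}=\lambda(Z;X).\]

\begin{lemma}\label{lem:calc}
\begin{enumerate}
\item[(a)] If $\nu(\,\cdot\mid w)$ is a probability distribution for each $w$, then $\nu(Z\mid W)\lesssim\pi(Z\mid W)$.
\item[(b)] If $Z'$ is a function of $Z$, then $\lambda(X;Z')\lesssim\lambda(X;Z)$.
\item[(c)] If $X$ and $W$ are independent given $Y$, then $\lambda(X;W,Y)=\lambda(X;Y)$.
\item[(d)] If $Z_1,\dots,Z_k$ are independent given $(X,W)$, then
\[\lambda(X;W,Z_1,\dots,Z_k)\lesssim\lambda(X;W)^{1-k}\prod_{j=1}^k\lambda(X;W,Z_j).\]
For constant $W$ this reads $\lambda(X;Z_1,\dots,Z_k)\lesssim\prod_j\lambda(X;Z_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ratio $\nu(Z\mid W)/\pi(Z\mid W)$ has expectation at most $1$, so (a) follows from Markov's inequality. By (a), $\pi(X\mid Z')\lesssim\pi(X\mid Z)$, which is (b). Part (c) is immediate. Finally, (a) gives $\prod_j\pi(Z_j\mid W)\lesssim\pi(Z_1,\dots,Z_k\mid W)$. Hence
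\[\frac{\lambda(X;W,Z_1,\dots,Z_k)}{\lambda(X;W)}=\frac{\prod_j\pi(Z_j\mid X,W)}{\pi(Z_1,\dots,Z_k\mid W)}
\lesssim\prod_j\frac{\pi(Z_j\mid X,W)}{\pi(Z_j\mid W)}=\prod_j\frac{\lambda(X;W,Z_j)}{\lambda(X;W)}.\qedhere\]
\end{proof}

\section{Embedding powers of rooted trees}

Throughout this section $G$ runs through a sequence of bipartite graphs with $pm\to\infty$ and $pn\to\infty$. We assume nothing about individual degrees.

Let $XY$ be a uniformly random edge, with $X$ in a specified part of size $n_X$ and $Y$ in the other part, of size $n_Y$. Lemma \ref{lem:calc}(a) gives $\pi(X)\gtrsim1/n_X$ and $\pi(Y)\gtrsim1/n_Y$. Hence the degree $d(X)=e(G)\pi(X)$ tends to infinity in probability. Since $\lambda(X;Y)=1/(e(G)\pi(X)\pi(Y))$, we also get
\begin{equation}\label{eq:edge}
\lambda(X;Y)\lesssim\frac1p\qquad\text{and}\qquad\pi(X)\lambda(X;Y)\lesssim\frac1{n_Xp}.
\end{equation}
Fix integers $c\ge2$ and $\ell\ge1$. Call $\mathbf Y=(Y_1,\dots,Y_c)$ a \emph{neighbour tuple} if, given $X$, each $Y_j$ is uniform on $N(X)$. The coordinates need not be independent. By \eqref{eq:edge}, every neighbour tuple satisfies
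\begin{equation}\label{eq:star}
\pi(X)\prod_{j=1}^c\lambda(X;Y_j)\lesssim\frac1{n_Xp^c}.
\end{equation}

The first lemma chooses the roots. The optimisation in its proof is the one behind K\"orner's graph entropy \cite{Kor}.

\begin{lemma}\label{lem:roots}
A random set $U$ can be generated from $X$ and fresh randomness so that the following hold.
\begin{enumerate}
\item[(i)] If $d(X)\ge c\ell$, then $U$ is a $c$-subset of $N(X)$, and $\Pr(u\in U\mid X)\le1/\ell$ for every vertex $u$.
\item[(ii)] For every neighbour tuple $\mathbf Y$ generated independently of that randomness, $\pi(X\mid U)\lesssim\pi(X\mid\mathbf Y)$ on the event that $Y_1,\dots,Y_c$ are distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
We generate disjoint sets $U_1,\dots,U_\ell$ in turn. Let $Z_j=(X,U_1,\dots,U_{j-1})$. If $d(X)\ge c\ell$, let $\cA(Z_j)$ be the nonempty family of $c$-subsets of $N(X)\setminus(U_1\cup\dots\cup U_{j-1})$. Otherwise let $\cA(Z_j)$ and $U_j$ be empty.

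Choose a probability distribution $\nu_j$ on the $c$-subsets of $V(G)$ that maximises
\[\E\big[\mathbf 1_{\cA(Z_j)\ne\emptyset}\log f_j\big],\qquad\text{where }f_j=\nu_j(\cA(Z_j)).\]
The maximum exists by compactness. It is finite, so $f_j>0$ whenever $\cA(Z_j)\ne\emptyset$. Differentiating in the direction of the point mass at a $c$-set $Q$ gives
\begin{equation}\label{eq:KT}
\E\big[\mathbf 1_{Q\in\cA(Z_j)}/f_j\big]\le1 .
\end{equation}
When $\cA(Z_j)\neq\emptyset$, draw $U_j$ from $\nu_j$ conditioned on $\cA(Z_j)$. Finally let $U=U_J$, where $J\in[\ell]$ is uniform and independent. Then (i) holds.

On the event $d(X)\ge c\ell$, Lemma \ref{lem:calc}(a),(b) give
\[\lambda(X;U_j)\lesssim\lambda(Z_j;U_j)=\frac{\nu_j(U_j)}{f_j\,\pi(U_j)}\lesssim\frac1{f_j}.\]
Let $\cE_j$ be the event $\{Y_1,\dots,Y_c\}\in\cA(Z_j)$. By \eqref{eq:KT},
\[\E\Big[\frac{\mathbf 1_{\cE_j}}{f_j\,\lambda(Z_j;\mathbf Y)}\Big]\le\sum_{\mathbf y}\Pr(\mathbf Y=\mathbf y)\,\E\big[\mathbf 1_{\{y_1,\dots,y_c\}\in\cA(Z_j)}/f_j\big]\le1.\]
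So on $\cE_j$ we have $1/f_j\lesssim\lambda(Z_j;\mathbf Y)=\lambda(X;\mathbf Y)$, where the equality is Lemma \ref{lem:calc}(c). As $d(X)\to\infty$ in probability, the chance that $Y_1,\dots,Y_c$ are distinct but $\cE_j$ fails is $o(1)$. Thus $\lambda(X;U_j)\lesssim\lambda(X;\mathbf Y)$ on the event in (ii), for every $j$. Lastly $\lambda(X;U)\lesssim\lambda(X;J,U)$, and the right side equals $\lambda(X;U_j)$ when $J=j$. Multiplying by $\pi(X)$ proves (ii).
\end{proof}

Define the \emph{gain} of $U$ to be the random variable
\[g=\frac1{n_Xp^c\,\pi(X\mid U)}.\]
Independent uniform neighbours $Y_1,\dots,Y_c$ of $X$ are distinct with probability $1-o(1)$. So Lemma \ref{lem:roots}(ii), Lemma \ref{lem:calc}(d) and \eqref{eq:star} show that $g\gtrsim1$.

The next lemma is the key step. Information crosses an edge no better than it would in a random graph, unless the gain is large enough to pay for it.

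\begin{lemma}\label{lem:key}
Let $W$ be independent of $X$ given $Y$, and let $U$ be generated from $X$ with randomness independent of $(X,Y,W)$. Then
\[\lambda(X;W)\lesssim\frac1p\qquad\text{and}\qquad\lambda(X;W)\lesssim\max\Big\{\frac{\pi(Y\mid W)}p,\ g^{1/(c-1)}\Big\}.\]
\end{lemma}

\begin{proof}
Write $\lambda=\lambda(X;W)$ and $\theta=\pi(Y\mid X,W)$. By Lemma \ref{lem:calc}(c) and \eqref{eq:edge},
\begin{equation}\label{eq:theta}
\frac{\lambda\theta}{\pi(Y\mid W)}=\lambda(X;W,Y)=\lambda(X;Y)\lesssim\frac1p.
\end{equation}
With Lemma \ref{lem:calc}(b), this gives the first bound.

Draw $Y_1,\dots,Y_c$ independently from the law of $Y$ given $(X,W)$, using new randomness. Each $(X,W,Y_j)$ has the law of $(X,W,Y)$. So $\mathbf Y$ is a neighbour tuple and $\lambda(X;W,Y_j)=\lambda(X;Y_j)$. By Lemma \ref{lem:calc}(b),(d) and \eqref{eq:star},
\[\pi(X\mid\mathbf Y)\lesssim\pi(X)\lambda(X;W,\mathbf Y)\lesssim\frac{\lambda^{1-c}}{n_Xp^c}.\]
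Lemma \ref{lem:roots}(ii) now gives $\lambda^{c-1}\lesssim g$ on the event $\cD$ that the $Y_j$ are distinct.

Fix $\eta>0$ and let $\mu=\Pr(\theta<\eta\mid X,W)$. This is the total mass of the atoms smaller than $\eta$ in the law of $Y$ given $(X,W)$. If $\mu\ge c\eta$, then
\[\Pr(\cD\mid X,W,U)\ge\prod_{j=0}^{c-1}(\mu-j\eta)\ge\eta^c.\]
Since $\lambda$, $\mu$ and $g$ are functions of $(X,W,U)$, it follows that
\[\Pr(\mu\ge c\eta,\ \lambda^{c-1}>Kg)\le\eta^{-c}\Pr(\cD,\ \lambda^{c-1}>Kg).\]
So the second bound of the lemma holds on $\{\mu\ge c\eta\}$. By \eqref{eq:theta} it also holds on $\{\theta\ge\eta\}$. The probability that neither event occurs is at most $c\eta$, and $\eta$ was arbitrary.
\end{proof}

Case (B) of the following proposition is needed only for the leading constant in Section 5.

\begin{proposition}\label{prop:embed}
Let $T$ be as in Theorem \ref{thm:embed}, and let $(G,t)$ run through a sequence. Suppose that $\Lambda_S/t\to\infty$ for every connected $S\subsetneq I$, and that $p\Lambda_{\{v\}}/t\to\infty$ whenever $c(v)=k(v)$. Suppose also that one of the following holds.
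\begin{enumerate}
\item[(A)] $\Lambda_I/t\to\infty$.
\item[(B)] $\Lambda_I=\Omega(t)$, and $G$ is an edge-disjoint union of copies of $K_{2,s}$, each with $s$ vertices in $A$, where $s/(mp^2)\to\infty$.
\end{enumerate}
Then $G$ eventually contains a sided copy of $T^t$.
\end{proposition}

\begin{proof}
Both colour classes meet $I$, so the hypothesis for singletons gives $pm,pn\to\infty$.

Let $(X_v)_{v\in I}$ be the branching random walk of $T[I]$ in $G$ (see \cite{CKLL}). That is, we map one edge to a uniform edge of $G$, respecting sides, and map each further vertex to an independent uniform neighbour of the image of its parent. The law does not depend on the first edge. Every edge of $T[I]$ is mapped to a uniform edge, and the branches at $v$ are independent given $X_v$.

For each $v$, independently generate $U_v$ from $X_v$ by Lemma \ref{lem:roots}, with $c=c(v)$ and $\ell=4|V(T)|^2$. Let $g_v$ be its gain. For $D\subseteq I$, put $W_D=(U_x)_{x\in D}$ and $h(v,D)=1/\pi(X_v\mid W_D)$.

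\medskip
{\bf Claim.} Let $v\in I$. Let $D$ be either $I$, or the component containing $v$ after one edge at $v$ is deleted from $T[I]$. Then $h(v,D)\gtrsim M$, where $M$ is the least of the following quantities:
\begin{itemize}
\item $\Lambda_D\prod_{x\in D}g_x$;
\item $\Lambda_S$, for connected $S$ with $v\in S\subsetneq D$;
\item $p\Lambda_{\{v\}}$, included only if $D=I$ and $c(v)=k(v)$.
\end{itemize}

\noindent{\it Proof of Claim.} We use induction on $|D|$. Put $c=c(v)$. Let $y_1,\dots,y_k$ be the neighbours of $v$ in $D$, where possibly $k=0$. Then $k\le c$, with equality only if $D=I$ and $c(v)=k(v)$. Let $D_j$ be the component of $T[D]-v$ containing $y_j$, and put $h_j=h(y_j,D_j)$ and $\lambda_j=\lambda(X_v;W_{D_j})$.

The variables $U_v,W_{D_1},\dots,W_{D_k}$ are independent given $X_v$. Lemma \ref{lem:calc}(d) and Lemma \ref{lem:key} therefore give
\[h(v,D)\gtrsim\frac{g_v\Lambda_{\{v\}}}{\lambda_1\cdots\lambda_k},\qquad
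\lambda_j\lesssim\max\Big\{\frac1{ph_j},\,g_v^{1/(c-1)}\Big\},\qquad\lambda_j\lesssim\frac1p.\]
Let $J$ be the random set of those $j$ for which the maximum equals $1/(ph_j)$. Using $g_v\gtrsim1$, we obtain
\[h(v,D)\gtrsim\begin{cases}
g_v\Lambda_{\{v\}}\prod_{j\in J}ph_j&\text{if }|J|=k,\\
\Lambda_{\{v\}}\prod_{j\in J}ph_j&\text{if }1\le k-|J|\le c-1,\\
p\Lambda_{\{v\}}&\text{if }k-|J|=c.
\end{cases}\]
In the last case we bounded one $\lambda_j$ by $1/p$ and the other $c-1$ by $g_v^{1/(c-1)}$.

In the first two cases, apply the induction hypothesis to each $h_j$ with $j\in J$, and let $S_j\subseteq D_j$ be a set at which its minimum is attained. For $S=\{v\}\cup\bigcup_{j\in J}S_j$ we have $\Lambda_{\{v\}}\prod_{j\in J}p\Lambda_{S_j}=\Lambda_S$. If $S=D$, the resulting bound contains the factor $g_x$ for every $x\in D$. If $S\ne D$, we discard the gains, each of which is $\gtrsim1$. This proves the claim.

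\medskip
Suppose that (B) holds, and take $v\in I$ assigned to $A$. Let $Y_1$ be a uniform neighbour of $X_v$. Let $Y_2$ be the other vertex of $B$ in the copy of $K_{2,s}$ that contains the edge $X_vY_1$. The map $Y_1\mapsto Y_2$ is an involution of $N(X_v)$ without fixed points, so $Y_2$ is uniform on $N(X_v)$ too. Also $\pi(X_v,Y_1,Y_2)=1/e(G)$ and $\pi(Y_1,Y_2)\ge s/e(G)$, so $\pi(X_v\mid Y_1,Y_2)\le1/s$.

Add independent uniform neighbours $Y_3,\dots,Y_{c(v)}$. The coordinates of $\mathbf Y$ are distinct with probability $1-o(1)$. By Lemma \ref{lem:calc}(d) and \eqref{eq:edge}, $\pi(X_v\mid\mathbf Y)\lesssim p^{2-c(v)}/s$. Lemma \ref{lem:roots}(ii) gives $g_v\gtrsim s/(mp^2)$, which tends to infinity.

In both cases, then, the claim shows that $h(v,I)/t\to\infty$ in probability for every $v\in I$.

Map each $v\in I$ to $X_v$, and map its root neighbours onto $U_v$ in a fixed order. Call the outcome \emph{good} if this is an embedding of $T$ and $h(v,I)\ge4|I|^2t$ for every $v$. With probability $1-o(1)$ the vertices $X_v$ are distinct and $d(X_v)\ge c(v)\ell$ for all $v$. Given such vertices, Lemma \ref{lem:roots}(i) bounds the probability of any other coincidence by $|I||V(T)|/\ell\le1/4$. So eventually some value $w$ of $W_I$ satisfies $\Pr(\text{good}\mid W_I=w)\ge1/2$.

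Take a maximal family of good outcomes with $W_I=w$ whose images of $I$ are pairwise disjoint. Suppose that it has fewer than $t$ members. Then every good outcome with $W_I=w$ has some $X_v$ in a fixed set of fewer than $t|I|$ vertices. For each $v$ and each vertex $x$ we have $\Pr(\text{good},\,X_v=x\mid W_I=w)\le1/(4|I|^2t)$. Summing gives $\Pr(\text{good}\mid W_I=w)\le1/4$, a contradiction. Hence the family contains a sided copy of $T^t$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:embed}.} If no $C$ works, take a counterexample for each of $C=1,2,\dots$. This sequence contradicts case (A) of Proposition \ref{prop:embed}.\qed

\section{Constructions and unbalanced Tur\'an numbers}

For $t\ge\log(m+n)$ a random graph suffices. We count disjoint extensions as Erd\H{o}s and Tetali do in \cite{ET}.

\medskip
\noindent{\bf Proof of Corollary \ref{cor:formula}.} The upper bound is immediate from Theorem \ref{thm:embed}. For the lower bound, let $p^*$ be the minimum in the statement, and let $S$ attain the maximum. Include each edge independently with probability $p=e^{-|R|-2}p^*$. Then $\Lambda_S\le e^{-|R|-2}t$.

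A sided $T^t$ gives an image of $R$ together with $t$ disjoint extensions of it to $S$. The probability that these exist is at most
\[(m+n)^{|R|}\Lambda_S^t/t!\le e^{|R|t}(e\Lambda_S/t)^t\le e^{-t}<1/2.\]
With probability at least $1/2$ the graph has at least $\lfloor pmn\rfloor$ edges. So $z^*\ge\max\{1,\lfloor pmn\rfloor\}\ge pmn/2$.\qed

\medskip
For smaller $t$ we use the random algebraic construction of \cite{BC}. Unequal parts appear in \cite{JL}, and unions of algebraic graphs in \cite{BT}. We include a proof of the combination that we need.

\begin{lemma}\label{lem:alg}
Let $T$ be a rooted tree whose colour classes contain $a_1$ and $a_2$ non-roots. Let $\alpha,\beta,\kappa$ be positive integers with
\[\max\{\alpha a_1+\beta a_2,\ \alpha a_2+\beta a_1\}\le\kappa e(T).\]
There is $C$ such that, for every large prime $q$ and every integer $1\le h\le q^\kappa$, some bipartite graph with parts of sizes $q^\alpha,q^\beta$ has at least $hq^{\alpha+\beta-\kappa}$ edges and is $T^t$-free for all $t>Ch^{e(T)}$.
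\end{lemma}

\begin{proof}
Let $A=\F_q^\alpha$ and $B=\F_q^\beta$ be disjoint, and put $M=(\alpha+\beta)|R|+\kappa e(T)+1$. Let $f:A\times B\to\F_q^\kappa$ have independent, uniformly random polynomial coordinates of degree at most $Me(T)$. By interpolation, the values of $f$ at any $Me(T)$ distinct points are independent and uniform.

Fix one of the two assignments of colour classes to parts. Let $\delta(S)=\sum_{v\in S}\log_qn_v-\kappa e[S]$, so that $\delta(I)\le0$. Choose a minimal nonempty $S\subseteq I$ with $\delta(S)\le0$. Then $\delta(S)\le\delta(S')$ for all $S'\subseteq S$.

Fix a sided injection of $R$ into $A\cup B$, and a label in $\F_q^\kappa$ for each edge of $T[S\cup R]$. Let $N$ count the sided injective extensions to $S$ under which $f$ takes the prescribed label on every edge.

To bound $\E N^M$, choose $M$ extensions in turn. Suppose that the current one sends exactly the vertices of $S'\subseteq S$ to vertices used before. There are $O(\prod_{v\in S\setminus S'}n_v)$ such extensions. Each prescribes $f$ on at least $e[S]-e[S']$ new pairs. So this step contributes a factor $O(q^{\delta(S)-\delta(S')})=O(1)$, and $\E N^M=O(1)$.

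The label conditions and the failure of injectivity are algebraic conditions of bounded complexity. By Lemma \ref{lem:LW}, there is a constant $C$ such that $N\le C$ or $N\ge q/2$. Hence $\Pr(N>C)=O(q^{-M})$. There are at most $2q^{M-1}$ choices of assignment, root images and labels. So for some $f$ we have $N\le C$ for all of them.

Join $x\in A$ to $y\in B$ if $f(x,y)$ is one of the $h$ most frequent values of $f$. This graph has enough edges. For either assignment, each image of $R$ has at most $Ch^{e(T)}$ extensions to the corresponding set $S$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:unbal}.} Put $w=\gamma+1-r\in(0,1/3]$. Let $\rho_i=1/w$ for odd $i$ and $\rho_i=\gamma/w$ for even $i$, so that all $\rho_i\ge3$. Choose an even $a$ for which $\rho_1+\dots+\rho_a$ is an integer, and let $T=T(\rho_1,\dots,\rho_a)$. Assign the $v_i$ with $i$ odd to the part of size $n$.

Let $t$ be fixed and suppose that $p\ge Kn^{-w}$ with $K\ge1$. By \eqref{eq:cat}, $\Lambda_S\ge2^{-a}K$ for every connected $S$. If $c(v)=k(v)$, then $c(v)=2$ and $p\Lambda_{\{v\}}\ge np^3\ge K$. For large $K$, Theorem \ref{thm:embed} applies. Thus $z(n,\lfloor n^\gamma\rfloor,T^t)=O(n^r)$.

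Choose a positive integer $\alpha$ such that $\beta=\gamma\alpha$ and $\kappa=w\alpha$ are integers. Each colour class contains $a/2$ non-roots, and $\kappa e(T)=(\alpha+\beta)a/2$. Apply Lemma \ref{lem:alg} with $h=1$ and a prime $q\in[n^{1/\alpha}/2,n^{1/\alpha}]$, and add isolated vertices. This gives the lower bound $\Omega(n^r)$ for $H=T^t$ with any fixed $t>C$.\qed

\section{The leading constant}

We now prove Theorem \ref{thm:main}. Put $\rho=b/a$, and let $T=T(\rho,\dots,\rho)$ have $a$ non-roots. It has $b$ edges and $b+1-a$ roots.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:main}(i).} If $a=1$, then $T^t=K_{b,t}$ and \eqref{eq:KST} applies. Assume that $a\ge2$. Then either $\rho\ge3+1/a$, or $\rho=5/2$ and $T$ is the double star with $c(v)=2>k(v)$ at both centres. In both cases $T$ is as in Theorem \ref{thm:embed}.

Suppose that both parts have size $n$, that $t\le n^{2/(3b)}$ and that $p=\Theta(t^{1/b}n^{-a/b})$. Then $np^\rho=\Omega(1)$. Since $ab\ge10$, we also have $p^{-1/a}=\Omega(tn^{1/(4b)})$. As $a,b$ are coprime, \eqref{eq:cat} gives $\rho|S|-e[S]\ge1/a$ for connected $S\subsetneq I$. Therefore
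\begin{equation}\label{eq:slack}
\Lambda_I=\Theta(t),\qquad\Lambda_S=\Omega(tn^{1/(4b)}),\qquad p\Lambda_{\{v\}}=\Omega(tn^{1/(4b)})
\end{equation}
for all connected $S\subsetneq I$ and all $v$ with $c(v)=k(v)$.

Every $n$-vertex graph has a bipartite subgraph with at least half its edges, and we may pad both parts to size $n$. So Theorem \ref{thm:embed} and \eqref{eq:slack} give a constant $C_0$ such that
\begin{equation}\label{eq:crude}
\ex(n,T^t)\le C_0t^{1/b}n^r\qquad\text{for large $n$ and all }t\le n^{2/(3b)}.
\end{equation}

Now let $2\le t\le n^{1/(2b)}$, $p=(t-1)^{1/b}n^{-a/b}$ and $d=pn$. Suppose that (i) fails. Then there are $\eta\in(0,1/4)$ and a sequence of $T^t$-free $n$-vertex graphs $G$ with $\lceil(1+3\eta)dn/2\rceil$ edges. Put $s=\lceil np^2\log n\rceil$, and note that $np^2\ge1$.

\medskip
{\bf Claim 1.} For large $n$, $G$ has a spanning subgraph $G'$ with average degree at least $(1+\eta)d$ and maximum degree $\Delta=O(d)$, in which any two distinct vertices have fewer than $s$ common neighbours.

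\medskip
\noindent{\it Proof of Claim 1.} Let $K$ be a large integer. At most $n/K$ vertices have degree above $2Kd$. The edges at these vertices are covered by $K$ subgraphs, each on at most $2\lceil n/K\rceil$ vertices. By \eqref{eq:crude} there are $O(K^{1-r}dn)$ such edges, with an implied constant independent of $K$. Fix $K$ so that this is at most $\eta dn/2$, and delete them.

Next delete the edges of a maximal family of edge-disjoint copies of $K_{2,s}$. It remains to show that this removes $o(dn)$ edges. Suppose that it removes $\Omega(dn)$ edges along a subsequence. Put each vertex into $A$ or $B$ at random. With probability at least $1/8$, a given copy has its pair in $B$ and at least $\lceil s/2\rceil$ of its other vertices in $A$.

So $G$ has a bipartite subgraph with $\Theta(dn)$ edges that is an edge-disjoint union of copies of $K_{2,\lceil s/2\rceil}$, each with its pair in $B$. Pad both parts to size $n$. By \eqref{eq:slack} and case (B) of Proposition \ref{prop:embed}, this subgraph contains $T^t$, a contradiction. This proves Claim 1.

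\medskip
From now on all homomorphisms are into $G'$, and $\Lambda_S=n^{|S|}p^{e[S]}$. Let $S_i=\{v_1,\dots,v_i\}$ and $e_i=e[S_i]$. Let $T_i$ be the subtree on $S_i$ and its root neighbours. For a homomorphism $\psi$ of $T_i$, let $Y(\psi)$ be the set of images of $v_i$ under the homomorphisms of $T_i$ that agree with $\psi$ on the roots.

Call a homomorphism $\varphi$ of $T$ \emph{bad} if one of the following holds.
\begin{enumerate}
\item[(1)] $\varphi$ is not injective.
\item[(2)] For some $i\ne j$, a root neighbour of $v_j$ is mapped to a neighbour of $\varphi(v_i)$.
\item[(3)] For some $i<a$, the vertex $\varphi(v_{i+1})$ has a neighbour in $Y(\varphi|_{T_i})\setminus\{\varphi(v_i)\}$.
\item[(4)] The analogue of (3) holds with the path $v_1\dots v_a$ reversed.
\end{enumerate}

{\bf Claim 2.} There are $o(nd^b)$ bad homomorphisms.

\medskip
\noindent{\it Proof of Claim 2.} Types (1) and (2) account for $O(n\Delta^{b-1}s)=o(nd^b)$ homomorphisms.

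For type (3), let $Q_i=\sum_\psi|Y(\psi)|$, summed over the homomorphisms $\psi$ of $T_i$. Consider a pair $(\psi,y)$ counted by $Q_{i+1}$ with $y\ne\psi(v_{i+1})$. The vertex $y$ has a neighbour in $Y(\psi|_{T_i})$. The root neighbours of $v_{i+1}$ are mapped to common neighbours of $y$ and $\psi(v_{i+1})$. Counting these pairs and the pairs with $y=\psi(v_{i+1})$ separately, and treating $Q_1$ in the same way, we get
\[Q_1\le n\Delta^{e_1}+n^2s^{c(v_1)},\qquad Q_{i+1}\le n\Delta^{e_{i+1}}+Q_i\Delta^2s^{c(v_{i+1})}.\]
We have $s/d=O(p\log n)$ and $\Lambda_{S_{i+1}}=\Lambda_{S_i}\,dp^{c(v_{i+1})}$. Also $\Lambda_{S_i}=\Omega(1)$ by \eqref{eq:slack}. Induction now gives
\[Q_i=O\big(nd^{e_i}\Lambda_{S_i}\log^{e_i}n\big).\]
The number of homomorphisms satisfying (3) at $i$ is therefore at most
\[Q_i\,s\,\Delta^{b-e_i-1}=O\big(nd^b\,p\Lambda_{S_i}\log^bn\big).\]
This is $o(nd^b)$, because $p\Lambda_{S_i}=\Lambda_I/\Lambda_{I\setminus S_i}=O(n^{-1/(4b)})$ by \eqref{eq:slack}. The same argument handles type (4), and Claim 2 follows.

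\medskip
By Lemma \ref{lem:sid} and the two claims, the number of homomorphisms that are not bad eventually exceeds $nd^b=(t-1)n^{|R|}$. So some $t$ of them agree on $R$. Let $\varphi\neq\varphi'$ be two of these.

If they agreed on some $v_j$, there would be two consecutive non-roots such that they agree on exactly one. Then $\varphi$ would satisfy (3) or (4). If $\varphi(v_i)=\varphi'(v_j)$ with $i\ne j$, then $\varphi$ would satisfy (2). Hence $\varphi(I)$ and $\varphi'(I)$ are disjoint. The $t$ embeddings form a copy of $T^t$, a contradiction.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:main}(ii) and (iii).} For (ii), apply Lemma \ref{lem:alg} with $\alpha=\beta=b$ and $\kappa=a$. Take a prime $q=\Theta(n^{1/b})$ with $2q^b\le n$, and let $h=\lfloor((t-1)/C)^{1/b}\rfloor$. If $t\ge C+1$ and $n$ is large, then $1\le h\le q^a$. The resulting graph is $T^t$-free and has $\Omega(t^{1/b}n^r)$ edges.

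For (iii), the upper bound is (i). Fix $\eta\in(0,1/2)$, and consider the random graph $G(n,p)$ with $n^ap^b=(1-2\eta)t$. Put $k=\lceil\eta t\rceil$. The expected number of labelled copies of $T^k$ is at most $n^{|R|}(n^ap^b)^k$. One copy of $T^t$ contains at least $t(t-1)\cdots(t-k+1)\ge((1-\eta)t)^k$ of them. So $G(n,p)$ contains $T^t$ with probability at most
\[n^{|R|}\Big(\frac{1-2\eta}{1-\eta}\Big)^{\eta t}=o(1).\]
With high probability it has $(\frac12+o(1))(1-2\eta)^{1/b}t^{1/b}n^r$ edges. Letting $\eta\to0$ completes the proof.\qed

\medskip
Two stronger statements remain unproved. The first is that the constant in Theorem \ref{thm:main}(i) is asymptotically correct when $n\to\infty$ first and $t\to\infty$ afterwards. For fixed $t$, our bounds differ by a factor depending on $r$.

The second is that Theorems \ref{thm:main} and \ref{thm:unbal} extend to the full range of exponents. Our gain needs two root neighbours at every non-root vertex, which sparser trees do not have. Some restriction on the tree is necessary. For the path of odd length $k\ge3$, Bukh and Tait \cite{BT} showed that the dependence on $t$ is $t^{1-1/k}$ and not $t^{1/k}$.

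\begin{thebibliography}{99}\small
\bibitem{AB} T. Adamczewski and T. F. Bloom, FrontierMath Erd\H{o}s, arXiv:2609.25050.
\bibitem{ARS} N. Alon, L. R\'onyai and T. Szab\'o, Norm-graphs: variations and applications, \emph{J. Combin. Theory Ser. B} 76 (1999).
\bibitem{BC} B. Bukh and D. Conlon, Rational exponents in extremal graph theory, \emph{J. Eur. Math. Soc.} 20 (2018).
\bibitem{BT} B. Bukh and M. Tait, Tur\'an numbers of theta graphs, \emph{Combin. Probab. Comput.} 29 (2020).
\bibitem{CJ} D. Conlon and O. Janzer, Rational exponents near two, \emph{Adv. Comb.} (2022).
\bibitem{eight} D. Conlon, O. Janzer, T. Jiang, J. Kim, J. Lee, H. Liu, S. Longbrake and L. Yepremyan, A proof of the rational exponents conjecture, arXiv:2610.18713.
\bibitem{CJL} D. Conlon, O. Janzer and J. Lee, More on the extremal number of subdivisions, \emph{Combinatorica} 41 (2021).
\bibitem{CKLL} D. Conlon, J. H. Kim, C. Lee and J. Lee, Some advances on Sidorenko's conjecture, \emph{J. London Math. Soc.} 98 (2018).
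\bibitem{Erd} P. Erd\H{o}s, On the combinatorial problems which I would most like to see solved, \emph{Combinatorica} 1 (1981).
\bibitem{ET} P. Erd\H{o}s and P. Tetali, Representations of integers as the sum of $k$ terms, \emph{Random Structures Algorithms} 1 (1990).
\bibitem{Fur} Z. F\"uredi, New asymptotics for bipartite Tur\'an numbers, \emph{J. Combin. Theory Ser. A} 75 (1996).
\bibitem{JL} T. Jiang and S. Longbrake, Regularization and asymmetric extremal numbers of subdivisions, arXiv:2507.03261.
\bibitem{JMY} T. Jiang, J. Ma and L. Yepremyan, On Tur\'an exponents of bipartite graphs, arXiv:1806.02838.
\bibitem{JQ} T. Jiang and Y. Qiu, Many Tur\'an exponents via subdivisions, \emph{Combin. Probab. Comput.} 32 (2023).
\bibitem{KKL} D. Y. Kang, J. Kim and H. Liu, On the rational Tur\'an exponents conjecture, \emph{J. Combin. Theory Ser. B} 148 (2021).
\bibitem{KWZ} L. Kang, Y. Wang and X. Zhao, Bipartite Tur\'an numbers without asymptotic leading coefficients, arXiv:2612.24129.
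\bibitem{Kor} J. K\"orner, Coding of an information source having ambiguous alphabet and the entropy of graphs, \emph{Trans. 6th Prague Conference on Information Theory} (1973).
\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an, On a problem of K. Zarankiewicz, \emph{Colloq. Math.} 3 (1954).
\bibitem{LD} C. Liu and J. Dai, A leaf condition for the Bukh--Conlon conjecture, arXiv:2612.34985.
\bibitem{Sid} A. Sidorenko, A correlation inequality for bipartite graphs, \emph{Graphs Combin.} 9 (1993).
\end{thebibliography}

\end{document}
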